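\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def \E {\mathbb{E}}
\def \P {\mathbb{P}}
\def \N {\mathbb{N}}
\def \R {\mathbb{R}}
\def \Z {\mathbb{Z}}
\def \cL {\mathcal{L}}
\def \one {\mathbf{1}}

\title[A short proof of velocity estimates for RWRE]{A short proof of the
velocity estimates for random walks at low ballistic disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the velocity estimates of Laurent, Ram\'\i rez,
Sabot and Saglietti \cite{LRSS} for i.i.d.\ perturbations of size $\epsilon$
of the simple symmetric random walk, ballisticity included. Renormalization
and concentration inequalities are replaced by one deterministic estimate on
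the Green's function. The resulting bound is two-sided, with an error of
order $\epsilon^3$ for $d\ge3$ and $\epsilon^3\log(1/\epsilon)$ for $d=2$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

In dimensions $d\ge2$, no general formula expresses the velocity of a random
walk in a random environment through the law of the environment at one site.
For small perturbations of the simple symmetric random walk, the natural
approximation is the average local drift. Sabot \cite{Sa04} justified it when
this drift is of the same order as the perturbation. Laurent, Ram\'\i rez,
Sabot and Saglietti \cite{LRSS} obtained the corresponding upper bound for the
much smaller drifts for which Sznitman \cite{Sz03} had proved ballisticity.
The purpose of this article is to give an elementary proof of their theorem,
which also yields the matching lower bound.

Let $d\ge2$ and $V:=\{\pm e_1,\dots,\pm e_d\}$, and write $|\cdot|$ for the
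$\ell^1$-norm and $|\cdot|_2$ for the Euclidean norm of a vector. An
\textit{environment} $\omega$ assigns to each $x\in\Z^d$ a probability vector
$\omega(x)=(\omega(x,e))_{e\in V}$. The \textit{quenched law} $P_{x,\omega}$ is
the law of the Markov chain $(X_n)_{n\ge0}$ started at $x$ which jumps from $y$
to $y+e$ with probability $\omega(y,e)$. The environment is sampled from a law
$\P$ under which the vectors $\omega(x)$ are i.i.d., and
$P_x:=\E(P_{x,\omega})$ is the \textit{annealed law} of the random walk in
random environment (RWRE). The RWRE is \textit{ballistic} (in direction $e_1$)
if $\liminf_n X_n\cdot e_1/n>0$ holds $P_0$-a.s. In that case $X_n/n$ has a
deterministic limit $\vec v$, called the \textit{velocity}.

For $\epsilon\in(0,1)$ we consider laws $\P$ carried by
$$
\Omega_\epsilon:=\Big\{\omega:\ \Big|\omega(x,e)-\frac1{2d}\Big|\le
\frac{\epsilon}{4d}\ \text{ for all }x\in\Z^d,\ e\in V\Big\}.
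$$
On this set all jump probabilities are at least $\frac1{4d}$. The
\textit{local drift} at $x$ is
$\vec d(x)=\vec d(x,\omega):=\sum_{e\in V}\omega(x,e)e$, and we put
$\lambda:=\E(\vec d(0))\cdot e_1$. The results of \cite{LRSS} are stated under
the following two conditions.

\medskip
\noindent\textbf{Quadratic local drift condition} (QLD)$_\epsilon$:
$\P(\Omega_\epsilon)=1$ and $\lambda\ge\epsilon^2$.

\medskip
\noindent\textbf{Local drift condition} (LD)$_{\eta,\epsilon}$:
$\P(\Omega_\epsilon)=1$ and $\lambda\ge\epsilon^{\alpha(d)-\eta}$, where
$\alpha(2):=2$, $\alpha(3):=2.5$ and $\alpha(d):=3$ for $d\ge4$.

\medskip
We treat both at once. Set
$$
\sigma^2:=\sum_{e\in V}\mathrm{Var}(\omega(0,e))
\qquad\text{and}\qquad
\ell(\epsilon):=\begin{cases}\log(1/\epsilon)&\text{if }d=2,\\
1&\text{if }d\ge3,\end{cases}
$$
so that $\sigma\le\epsilon$ when $\P(\Omega_\epsilon)=1$.

\begin{theorem}\label{main}
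There exist $c_0>0$ and $\epsilon_0\in(0,\frac12)$, depending only on $d$, with
the following property. If $\epsilon\in(0,\epsilon_0)$,
$\P(\Omega_\epsilon)=1$ and $\lambda>c_0\sigma^2\epsilon\,\ell(\epsilon)$, then
the RWRE is ballistic and
$$
\big|\vec v-\E(\vec d(0))\big|\le c_0\sigma^2\epsilon\,\ell(\epsilon).
$$
\end{theorem}

Theorems 1 and 2 of \cite{LRSS} are the two parts of the next corollary.

\begin{cor}\label{cor}
\leavevmode
\begin{enumerate}
\item[i.] Let $0<\delta<\eta<1$. If $\epsilon$ is small enough, depending only
on $d$ and $\eta$, then under (LD)$_{\eta,\epsilon}$ the RWRE is ballistic and
$$
0<\vec v\cdot e_1\le\lambda+c_0\epsilon^{\alpha(d)-\delta}.
$$
\item[ii.] If $\epsilon$ is small enough, depending only on $d$, then under
(QLD)$_\epsilon$ the RWRE is ballistic and
$|\vec v\cdot e_1-\lambda|\le\epsilon^2/d$.
\end{enumerate}
\end{cor}

\begin{proof}
In every dimension
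$c_0\sigma^2\epsilon\,\ell(\epsilon)\le c_0\epsilon^3\ell(\epsilon)\le
c_0\epsilon^{\alpha(d)}$. This is at most $c_0\epsilon^{\alpha(d)-\delta}$, and
it is less than $\epsilon^{\alpha(d)-\eta}$ once $c_0\epsilon^\eta<1$, so
Theorem \ref{main} gives (i). For (ii), note that
$c_0\epsilon^3\ell(\epsilon)\le\epsilon^2/d<\lambda$ for small $\epsilon$.
\end{proof}

Let us place Theorem \ref{main} among the earlier results. Ballisticity under
(LD) for $d\ge3$ is due to Sznitman \cite{Sz03}, whose proof combines Green's
function estimates in slabs, martingale concentration and renormalization. The
upper bound in \cite{LRSS} starts from these estimates, and adds a
concentration bound for exit times and a further multiscale argument. By
refining the concentration step of \cite{Sz03}, Ram\'\i rez and Saglietti
\cite{RS19} proved ballisticity for $\lambda\ge\sigma\epsilon^{1.5-\eta}$ in
$d=3$, and Fukushima and Ram\'\i rez \cite{FR19} obtained a criterion of the
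same kind for $d\ge4$. It is also shown in \cite{RS19} that
$\lambda>4d\sigma^2(1+9\epsilon)$ suffices for all $d\ge2$. Theorem \ref{main}
gives ballisticity for $\lambda\ge\epsilon^{3-\eta}$ in dimensions two and
three as well, a question left open in \cite{LRSS}. On the other hand,
\cite{Sz03,RS19,FR19} also establish Sznitman's condition $(T')$, which we
neither use nor prove.

The proof follows the outline of \cite{Sa04}, which is the closest earlier
work. At an independent geometric time, the RWRE has the same law as an
auxiliary Markov chain going back to Kalikow \cite{K81}. The drift of this
chain at $x$ differs from $\E(\vec d(0))$ only to the extent that the Green's
function with pole at $x$ takes different values at the neighbors of $x$. These
two observations are taken from \cite[Propositions 1 and 2, Lemma 2]{Sa04},
and we reprove them in a few lines. We add two things.

The first is Proposition \ref{green}: the values at the neighbors of the pole
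agree up to $O(\epsilon\,\ell(\epsilon))$ for \textit{every}
$\omega\in\Omega_\epsilon$, however small the killing rate. Thus there are no
bad regions of the environment, and nothing to renormalize. Averaged estimates
of this type appear in \cite[Lemma 3]{Sa04}, for drifts of order $\epsilon$,
and in the proof of \cite[Proposition 3.1]{Sz03}, for slabs of width of order
$\epsilon^{-1}$.

The second is the remark that geometric killing on the whole lattice is enough
to obtain ballisticity. We therefore do not need Kalikow's condition, which
involves domains with a boundary and can fail under (LD), see
\cite[Theorem 5.1]{Sz03}.

Section \ref{sec:prelim} fixes the notation and states the results that we use
without proof. These are textbook facts on the simple symmetric random walk and
the general law of large numbers for i.i.d.\ environments. Section
\ref{sec:green} contains the Green's function estimate, and Section
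\ref{sec:kal} deduces Theorem \ref{main} from it.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}
From now on $\epsilon\in(0,\frac12)$. The constants $C,c_1,c_2,\dots$ are
positive and depend only on $d$, and $C$ may change from line to line. For
$A\subset\Z^d$, let $\partial A$ be the set of sites outside $A$ having a
neighbor in $A$. Let $B_r:=\{x\in\Z^d:|x|_2<r\}$. For $f:\Z^d\to\R$ we write
$\nabla_ef(x):=f(x+e)-f(x)$ and
$$
\cL_\omega f(x):=\sum_{e\in V}\omega(x,e)\nabla_ef(x),\qquad
\Delta f(x):=\frac1{2d}\sum_{e\in V}\nabla_ef(x).
$$
Thus $\Delta=\cL_{\omega_0}$, where $\omega_0\equiv\frac1{2d}$ is the
environment of the simple symmetric random walk. For
$\omega\in\Omega_\epsilon$, the difference $D_\omega:=\cL_\omega-\Delta$
satisfies
\begin{equation}\label{eq:D}
|D_\omega f(x)|\le\frac{\epsilon}{4d}\sum_{e\in V}|\nabla_ef(x)|.
\end{equation}

We use the \textit{maximum principle}: if $A$ is finite, $\Delta f\le0$ on $A$
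and $f\ge0$ on $\partial A$, then $f\ge0$ on $A$. We also use \textit{Harnack's
inequality} \cite[Theorem 1.7.2]{L91}: if $h\ge0$ on $B_n\cup\partial B_n$ and
$\Delta h=0$ on $B_n$, then $h(x)\le Ch(0)$ whenever $|x|_2\le n/2$.

\subsection{Law of large numbers}
The next result comes from the work of Sznitman and Zerner \cite{SZ99} and
Zerner \cite{Ze02}; see also \cite{DR14} (Theorem 3.7 in the arXiv version). It
assumes nothing on the drift, and says nothing on whether the limit vanishes.

\begin{theorem}\label{lln}
Suppose that $\P$ is i.i.d.\ and that the jump probabilities are bounded below
by a positive constant. Then $X_n/n$ converges $P_0$-a.s.\ to a possibly random
vector $W$. If $P_0(W\cdot e_1>0)=1$, then $W$ is $P_0$-a.s.\ constant.
\end{theorem}

\subsection{Green's functions and operators}
For $s>0$ and bounded $f$ define
$$
g_s(x,y,\omega):=\sum_{n\ge0}\frac{P_{x,\omega}(X_n=y)}{(1+s)^{n+1}},\qquad
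G_{s,\omega}f(x):=\sum_{y\in\Z^d}g_s(x,y,\omega)f(y).
$$
The transition operator $I+\cL_\omega$ has norm one on $\ell^\infty(\Z^d)$, so
on that space
\begin{equation}\label{eq:inverse}
G_{s,\omega}=(s-\cL_\omega)^{-1}.
\end{equation}
In particular $(s-\cL_\omega)g_s(\cdot,y,\omega)=\one_{\{y\}}$ and
$\sum_yg_s(x,y,\omega)=1/s$. The strong Markov property at the hitting time of
$y$ gives
\begin{equation}\label{eq:decay}
g_s(x,y,\omega)\le(1+s)^{-|x-y|}g_s(y,y,\omega).
\end{equation}
Hence $g_s(\cdot,y,\omega)$ is maximal at $y$ and belongs to $\ell^2(\Z^d)$.
Finally, the classical bound $P_{0,\omega_0}(X_n=0)\le Cn^{-d/2}$ yields
\begin{equation}\label{eq:Gamma}
\Gamma:=g_{\epsilon^2}(0,0,\omega_0)\le
1+C\sum_{n\ge1}\frac{n^{-d/2}}{(1+\epsilon^2)^{n}}\le C\ell(\epsilon).
\end{equation}

\section{Proof of Theorem \ref{main} (Part I): the Green's function near its
pole}\label{sec:green}

No randomness of the environment is involved in this section. Its goal is the
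following estimate.

\begin{proposition}\label{green}
There exists $c_1$ such that for all $\omega\in\Omega_\epsilon$,
$s\in(0,\epsilon^2]$, $x\in\Z^d$ and $e\in V$,
$$
\big|g_s(x+e,x,\omega)-g_s(x,x,\omega)+1\big|\le c_1\epsilon\,\ell(\epsilon).
$$
\end{proposition}

We first treat $s=\epsilon^2$, where the killing is strong enough to absorb the
perturbation. Lowering $s$ may increase the Green's function enormously.
However, the increase is a nearly harmonic function which is nearly maximal at
the pole, and this will force its gradient there to be small.

\subsection{Killing at rate $\epsilon^2$}

\begin{lemma}\label{energy}
Let $\omega\in\Omega_\epsilon$ and $u:=g_{\epsilon^2}(\cdot,0,\omega)$. Then
$0\le u\le2\Gamma$, and $|\nabla_eu(0)+1|\le C\epsilon\Gamma$ for all $e\in V$.
\end{lemma}

\begin{proof}
Let $u_0:=g_{\epsilon^2}(\cdot,0,\omega_0)$, so that
\begin{equation}\label{eq:u}
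(\epsilon^2-\Delta)u_0=\one_{\{0\}}\qquad\text{and}\qquad
(\epsilon^2-\Delta)u=\one_{\{0\}}+D_\omega u.
\end{equation}
Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and
norm of $\ell^2(\Z^d)$, and set
$$
\mathcal E(f):=-\langle f,\Delta f\rangle=\frac1{4d}\sum_{e\in V}\|\nabla_ef\|^2,
\qquad \|f\|_*^2:=\epsilon^2\|f\|^2+\mathcal E(f).
$$
Then $\|\cdot\|_*$ is the norm of the inner product
$\langle f,(\epsilon^2-\Delta)h\rangle$. By \eqref{eq:u} and the
Cauchy--Schwarz inequality for this inner product,
$$
\|u_0\|_*^2=\Gamma\qquad\text{and}\qquad
u(0)=\langle u,(\epsilon^2-\Delta)u_0\rangle\le\sqrt\Gamma\,\|u\|_*.
$$
By \eqref{eq:D} we have $\|D_\omega u\|\le\epsilon\sqrt{\mathcal E(u)}$, and
therefore
$$
\|u\|_*^2=u(0)+\langle u,D_\omega u\rangle
\le u(0)+\epsilon\|u\|\sqrt{\mathcal E(u)}
\le\sqrt\Gamma\,\|u\|_*+\tfrac12\|u\|_*^2.
$$
Hence $\|u\|_*\le2\sqrt\Gamma$ and $u\le u(0)\le2\Gamma$.

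Next, \eqref{eq:u} and \eqref{eq:inverse} show that $u-u_0$ is the convolution
of $u_0$ with $D_\omega u$. Thus
$$
|\nabla_eu(0)-\nabla_eu_0(0)|\le\|\nabla_eu_0\|\,\|D_\omega u\|
\le\sqrt{4d\Gamma}\cdot2\epsilon\sqrt\Gamma=4\sqrt d\,\epsilon\Gamma.
$$
By symmetry $\nabla_eu_0(0)=\Delta u_0(0)=\epsilon^2\Gamma-1$, and the lemma
follows.
\end{proof}

\subsection{Gradients of positive, nearly harmonic functions}
To pass to smaller $s$ we need a lattice analogue of the gradient estimate of
Cheng and Yau \cite{CY75}.

\begin{lemma}\label{loggrad}
Let $\omega\in\Omega_\epsilon$ and let $b:\Z^d\to(0,\infty)$ satisfy
$|\cL_\omega b|\le2\epsilon^2b$ on $\Z^d$. Then $|\nabla_eb|\le C\epsilon b$ on
$\Z^d$ for all $e\in V$.
\end{lemma}

We derive it from a standard estimate for $\Delta$. We include a proof of the
latter, by the reflection argument of Brandt \cite{B66} (see also
\cite[Section 3.4]{GT}).

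\begin{lemma}\label{interior}
There exists $c_2$ such that for all $b:\Z^d\to[0,\infty)$, $e\in V$ and
integers $r\ge2$,
$$
|\nabla_eb(0)|\le c_2\Big(\frac{b(0)}r+r\max_{B_{4r}}|\Delta b|\Big).
$$
\end{lemma}

\begin{proof}
Put $\beta:=\max_{B_{4r}}|\Delta b|$. Let $h\ge0$ solve $\Delta h=0$ on
$B_{4r}$ with $h=b$ on $\partial B_{4r}$. Since $\Delta|x|_2^2=1$, the maximum
principle applied to $\beta(25r^2-|x|_2^2)\pm(b-h)$ gives
$|b-h|\le25\beta r^2$ on $B_{4r}$. By Harnack's inequality for $h$,
$$
a:=\max_{B_r\cup\partial B_r}b\le C(b(0)+\beta r^2).
$$

Let $e,e'\in V$ be orthogonal, and set $t(x):=x\cdot(e-e')$. The reflection
$x^*:=x-t(x)(e-e')$ is a symmetry of $\Z^d$ which fixes $0$ and exchanges $e$
and $e'$. On $A:=\{x\in B_r:t(x)>0\}$, which contains $e$, we compare
$w(x):=b(x)-b(x^*)$ with
$$
\psi(x):=\frac a{r^2}|x|_2^2
+\frac d2\Big(\frac a{r^2}+2\beta\Big)\,t(x)\,(3r-t(x)).
$$
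Since $\Delta t=0$ and $\Delta(t^2)=2/d$, we have
$\Delta\psi=-2\beta\le-|\Delta w|$ on $A$. The function $t$ is integer valued
and changes by at most one along an edge, so $0\le t\le\sqrt2(r+1)\le3r$ on
$\partial A$. At each $x\in\partial A$, either $t(x)=0$, and then
$w(x)=0\le\psi(x)$, or $|x|_2\ge r$, and then $|w(x)|\le a\le\psi(x)$. The
maximum principle applied to $\psi\pm w$ now gives
$$
|b(e)-b(e')|=|w(e)|\le\psi(e)\le C\Big(\frac{b(0)}r+\beta r\Big).
$$
As $d\ge2$, the triangle inequality extends this bound to $e'=-e$. To finish,
write $\nabla_eb(0)=\Delta b(0)+\frac1{2d}\sum_{e'\in V}(b(e)-b(e'))$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{loggrad}]
Let $M:=\sup_{x,e}|\nabla_eb(x)|/b(x)$. From
$\frac1{4d}b(x+e)\le b(x)+\cL_\omega b(x)\le2b(x)$ we get $M\le8d$. We may
assume that $M\ge\epsilon$. Then \eqref{eq:D} gives
$$
|\Delta b|\le2\epsilon^2b+\tfrac12\epsilon Mb\le3\epsilon Mb.
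$$
Moreover, $b(y)\le(1+M)^{|y-x|}b(x)\le\exp(4drM)\,b(x)$ for $y\in x+B_{4r}$.
We apply Lemma \ref{interior} to $b(x+\cdot)$, divide by $b(x)$ and take the
supremum over $x$ and $e$. This gives, for every integer $r\ge2$,
$$
M\le\frac{c_2}r+3c_2\,\epsilon\,rM\exp(4drM).
$$
Choose $r:=\lceil2c_2/M\rceil+1$. Then $c_2/r\le M/2$ and
$rM\le2c_2+16d=:c_3$, so that $M\le6c_2c_3\exp(4dc_3)\,\epsilon$.
\end{proof}

\subsection{Proof of Proposition \ref{green}}
Since $\Omega_\epsilon$ is invariant under translations, we may take $x=0$.
Write $g:=g_s(\cdot,0,\omega)$ and let $u$ be as in Lemma \ref{energy}. We have
$(s-\cL_\omega)(g-u)=(\epsilon^2-s)u$. Hence, by \eqref{eq:inverse} and the
bound $u\le2\Gamma$,
$$
0\le sg=su+(\epsilon^2-s)\,sG_{s,\omega}u\le2\epsilon^2\Gamma.
$$
Now consider
$$
b:=\Gamma+u+g(0)-g.
$$
Since $g$ is maximal at $0$, we have $b\ge\Gamma$ everywhere, while
$b(0)\le3\Gamma$. The point masses in $\cL_\omega u=\epsilon^2u-\one_{\{0\}}$
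and $\cL_\omega g=sg-\one_{\{0\}}$ cancel. As both $\epsilon^2u$ and $sg$ take
values in $[0,2\epsilon^2\Gamma]$, we get
$$
|\cL_\omega b|=|\epsilon^2u-sg|\le2\epsilon^2\Gamma\le2\epsilon^2b.
$$
Lemma \ref{loggrad} gives $|\nabla_eb(0)|\le C\epsilon\Gamma$. Since
$\nabla_eg=\nabla_eu-\nabla_eb$, Lemma \ref{energy} and \eqref{eq:Gamma} yield
$|\nabla_eg(0)+1|\le C\epsilon\Gamma\le c_1\epsilon\,\ell(\epsilon)$. \qed

\section{Proof of Theorem \ref{main} (Part II): from Kalikow's walk to the
velocity}\label{sec:kal}

Set $c_0:=4dc_1$, and choose $\epsilon_0\in(0,\frac12)$ so that
$c_1\epsilon^2\ell(\epsilon)\le\frac12$ for all $\epsilon<\epsilon_0$. In this
section we assume that $\epsilon<\epsilon_0$, $\P(\Omega_\epsilon)=1$ and
$s\in(0,\epsilon^2]$, and we abbreviate
$$
\rho:=c_0\sigma^2\epsilon\,\ell(\epsilon).
$$

\subsection{Kalikow's walk with geometric killing}
Define the deterministic environment
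$$
\hat\omega_s(x,e):=
\frac{\E\big(g_s(0,x,\omega)\,\omega(x,e)\big)}{\E\big(g_s(0,x,\omega)\big)},
$$
where the denominator lies in $(0,1/s]$. \textit{Kalikow's walk} is the Markov
chain with law $\hat P_s:=P_{0,\hat\omega_s}$. Let $\tau$ be independent of the
walk and of the environment, and equal to $n\ge0$ with probability
$s(1+s)^{-n-1}$. Its mean is $1/s$. We keep the symbols $P_0$ and $\hat P_s$
for the laws extended to include $\tau$. The following is Kalikow's formula, in
the form of \cite[Proposition 1]{Sa04}.

\begin{lemma}\label{kalikow}
The position $X_\tau$ has the same law under $P_0$ and under $\hat P_s$.
\end{lemma}

\begin{proof}
Decomposing according to the last step, for every environment $\omega$ we have
$$
(1+s)\,g_s(0,x,\omega)=\one_{\{0\}}(x)
+\sum_{e\in V}g_s(0,x-e,\omega)\,\omega(x-e,e).
$$
Hence both $P_0(X_\tau=x)=s\,\E(g_s(0,x,\omega))$ and
$\hat P_s(X_\tau=x)=s\,g_s(0,x,\hat\omega_s)$ solve
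$$
(1+s)\,\mu(x)=s\one_{\{0\}}(x)+\sum_{e\in V}\mu(x-e)\,\hat\omega_s(x-e,e).
$$
Their difference $\nu$ thus satisfies
$(1+s)\sum_x|\nu(x)|\le\sum_x|\nu(x)|<\infty$, so it vanishes.
\end{proof}

The next step is where Proposition \ref{green} enters.

\begin{proposition}\label{drift}
For every $x\in\Z^d$ we have
$|\vec d(x,\hat\omega_s)-\E(\vec d(0))|\le\rho$.
\end{proposition}

\begin{proof}
Let $\bar\omega$ be obtained from $\omega$ by replacing $\omega(x)$ with its
mean, and put $\zeta:=\omega(x)-\E(\omega(x))\in\R^V$. The vector $\zeta$ is
centered and independent of $\bar\omega$, and it satisfies
$\sum_e\zeta(e)=0$, $|\zeta|\le\epsilon$ and $\E(|\zeta|^2)\le2d\sigma^2$.
Since $\omega$ and $\bar\omega$ differ only at $x$,
$$
(s-\cL_{\bar\omega})\,g_s(\cdot,x,\omega)=(1+\theta)\one_{\{x\}},\qquad
\theta:=\sum_{e\in V}\zeta(e)\big(g_s(x+e,x,\omega)-g_s(x,x,\omega)\big).
$$
By \eqref{eq:inverse}, the variables $\gamma:=g_s(0,x,\omega)$ and
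$\bar\gamma:=g_s(0,x,\bar\omega)$ are therefore related by
$\gamma=(1+\theta)\bar\gamma$. As $\sum_e\zeta(e)=0$, we may add $1$ to each
bracket in the definition of $\theta$, and Proposition \ref{green} gives
$$
|\theta|\le c_1\epsilon\,\ell(\epsilon)\,|\zeta|\le\tfrac12.
$$
In particular $\E(\bar\gamma)\le2\E(\gamma)$. By independence
$\E(\bar\gamma\zeta)=0$, and so
$$
|\E(\gamma\zeta)|=|\E(\bar\gamma\theta\zeta)|
\le c_1\epsilon\,\ell(\epsilon)\,\E(\bar\gamma)\,\E(|\zeta|^2)
\le\rho\,\E(\gamma).
$$
This says that $\sum_e|\hat\omega_s(x,e)-\E(\omega(x,e))|\le\rho$, which
implies the claim.
\end{proof}

\subsection{Ballisticity and the velocity}
Let $W$ be the limit in Theorem \ref{lln}. By bounded convergence,
$E_0|X_n/n-W|\to0$. The weights $s^2n(1+s)^{-n-1}$, $n\ge1$, sum to one, and
each of them tends to zero with $s$. Hence
\begin{equation}\label{eq:abel}
E_0|sX_\tau-s\tau W|=\sum_{n\ge1}\frac{s^2n}{(1+s)^{n+1}}\,
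E_0\Big|\frac{X_n}n-W\Big|\longrightarrow0\qquad\text{as }s\to0.
\end{equation}
Under $\hat P_s$, the process $Y_n:=X_n-\sum_{k<n}\vec d(X_k,\hat\omega_s)$ is
a centered martingale with $\hat E_s((Y_n\cdot e_1)^2)\le n$. As $\tau$ is
independent of the walk, $\hat E_s(Y_\tau)=0$ and
$\hat E_s((sY_\tau\cdot e_1)^2)\le s$. By Proposition \ref{drift},
\begin{equation}\label{eq:path}
\big|X_\tau-Y_\tau-\tau\,\E(\vec d(0))\big|\le\rho\tau.
\end{equation}
Taking expectations and using Lemma \ref{kalikow}, we obtain
$|E_0(sX_\tau)-\E(\vec d(0))|\le\rho$. Since $E_0(s\tau W)=E_0(W)$, it follows
from \eqref{eq:abel} that
\begin{equation}\label{eq:mean}
\big|E_0(W)-\E(\vec d(0))\big|\le\rho.
\end{equation}

We now use the hypothesis $\lambda>\rho$. By \eqref{eq:path},
$X_\tau\cdot e_1\ge(\lambda-\rho)\tau+Y_\tau\cdot e_1$. Each value of $\tau$
has probability at most $s$. Hence, for $t>0$, Lemma \ref{kalikow} and
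Chebyshev's inequality give
\begin{align*}
P_0(sX_\tau\cdot e_1<t)
&\le\hat P_s\big((\lambda-\rho)s\tau<2t\big)+\hat P_s(sY_\tau\cdot e_1<-t)\\
&\le\frac{2t}{\lambda-\rho}+s+\frac s{t^2}.
\end{align*}
On the other hand,
$$
P_0(W\cdot e_1\le0)\le P_0(sX_\tau\cdot e_1<t)+P_0(|sX_\tau-s\tau W|\ge t).
$$
Letting $s\to0$ and using \eqref{eq:abel}, we find that
$P_0(W\cdot e_1\le0)\le2t/(\lambda-\rho)$ for every $t>0$. Thus
$W\cdot e_1>0$ holds $P_0$-a.s., that is, the RWRE is ballistic. By Theorem
\ref{lln}, $W$ is then a deterministic vector $\vec v$, and \eqref{eq:mean} is
the estimate stated in Theorem \ref{main}. \qed

\end{document}
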